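\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\oV}{\overline{V}}
\newcommand{\uV}{\underline{V}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\IS}{\inf_{\theta^1}\sup_{\theta^2}}
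\DeclareMathOperator{\Tr}{Tr}

\title{Viscosity solutions of fully nonlinear integral-partial differential
equations with continuous data and no monotonicity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a system of second order integral-partial differential equations
of Bellman--Isaacs type has exactly one continuous viscosity solution of
polynomial growth when its generators are Lipschitz functions of the jump
increment in $L^2(\lambda)$. No monotonicity is assumed, the L\'evy measure
$\lambda$ is arbitrary, and the equations may be degenerate. The terminal data
and the generators need no Lipschitz or H\"older regularity in space. This
extends the theorems of Hamad\`ene and of Hamad\`ene, Shi and Wu, which concern
semilinear systems with locally Lipschitz data and particular jump terms. In the
semilinear case the solution is given by a backward stochastic differential
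equation with jumps.
\end{abstract}

\noindent{\bf AMS Classification subjects}: 35D40; 35R09; 35K65; 60H30.
\medskip

\noindent{\bf Keywords}: Integral-partial differential equation; Isaacs
equation; Viscosity solution; Non-monotone generator; Backward stochastic
differential equation with jumps.

\section{Introduction}

We study the following system of integral-partial differential equations
(IPDEs) for $u=(u^1,\dots,u^m)$ on $[0,T]\times\R^k$: for $i=1,\dots,m$,
\begin{equation}\label{ipde}
\left\{\begin{array}{l}
\displaystyle-\partial_tu^i-\inf_{\theta^1\in\Theta^1}\sup_{\theta^2\in\Theta^2}
\Big\{\cL^{i,\theta}u^i+K^{i,\theta}u^i
+f^i\big(t,x,\theta,u,(\sigma^i)^\top Du^i,\Delta^{i,\theta}u^i\big)\Big\}=0,\\[3mm]
u^i(T,x)=g^i(x).
\end{array}\right.
\end{equation}
Here $\theta=(\theta^1,\theta^2)$, and the operators are
\begin{equation}\label{ops}
\begin{aligned}
\cL^{i,\theta}v&=b^i(t,x,\theta)\cdot Dv
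 +\tfrac12\Tr\big(\sigma^i(\sigma^i)^\top(t,x,\theta)D^2v\big),\\
\Delta^{i,\theta}v(t,x)(e)&=v\big(t,x+\beta^i(t,x,\theta,e)\big)-v(t,x),\\
K^{i,\theta}v&=\int_E\big(\Delta^{i,\theta}v-\beta^i\cdot Dv\big)\,d\lambda .
\end{aligned}
\end{equation}
The measure $\lambda$ on $E=\R^\ell\setminus\{0\}$ is only required to
integrate $1\wedge|e|^2$. The last argument of $f^i$ is a function of $e$,
regarded as an element of $L^2(\lambda)$.

Suppose for the moment that there are no controls and that $b,\sigma,\beta$ do
not depend on $i$. The system is then semilinear. It is associated with the
jump-diffusion
\begin{equation}\label{sde}
X_s=x+\int_t^sb(r,X_r)\,dr+\int_t^s\sigma(r,X_r)\,dB_r
+\int_t^s\!\!\int_E\beta(r,X_{r-},e)\,\tilde\mu(dr,de)
\end{equation}
and with the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y^i_s=g^i(X_T)+\int_s^Tf^i(r,X_r,Y_r,Z^i_r,U^i_r)\,dr-\int_s^TZ^i_r\,dB_r
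-\int_s^T\!\!\int_EU^i_r(e)\,\tilde\mu(dr,de).
\end{equation}
In these equations $B$ is a Brownian motion and
$\tilde\mu=\mu-ds\,\lambda(de)$, where $\mu$ is an independent Poisson measure.
Barles, Buckdahn and Pardoux \cite{BBP} considered generators
\begin{equation}\label{special}
f^i(t,x,y,z,\zeta)=h^i\Big(t,x,y,z,\int_E\gamma^i(t,x,e)\,
\Xi^i(\zeta(e))\,\lambda(de)\Big)
\end{equation}
with $\Xi^i(r)=r$. They characterized $(t,x)\mapsto Y_t$ as the unique
viscosity solution under two monotonicity conditions:

(a) the weights $\gamma^i$ are non-negative;

(b) each $h^i$ is non-decreasing in its last argument.

\noindent Neither condition is needed to solve \eqref{bsde}, and several papers
have sought to remove them from the IPDE. Hamad\`ene and Morlais \cite{HM} did
so for finite $\lambda$. Hamad\`ene \cite{H} treated an arbitrary $\lambda$,
assuming that $g^i$, $h^i$ and $\gamma^i$ are locally Lipschitz in $x$ with
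constants of polynomial growth. He obtained uniqueness in the class $\cU$ of
functions having that same regularity. Sylla \cite{S} considered concave moduli
of Osgood type. Very recently Hamad\`ene, Shi and Wu \cite{HSW} extended
\cite{H} to Lipschitz functions $\Xi^i$, again for locally Lipschitz data.
Hamad\`ene, Mnif and Neffati \cite{HMN} allow bounded continuous data and
interconnected obstacles, but require $\int_E(1\wedge|e|)\,d\lambda<\infty$.

These works have two restrictions in common. They need either regularity of $u$
or extra integrability of $\lambda$, so that the integral in \eqref{special}
converges at every point when $\zeta=\Delta u^i$. They also rely on the $L^2$
theory of BSDEs over one fixed forward process, which excludes controlled
diffusion and jump coefficients. Isaacs equations with generators of the form
\eqref{special} were studied by Buckdahn, Hu and Li \cite{BHL}, under (a) and
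(b).

Our objective is to remove both restrictions. Theorem \ref{main} improves on
the main theorems of \cite{H} and \cite{HSW} in four respects.
\begin{enumerate}
\item The system is fully nonlinear, and each component has its own controlled
coefficients $b^i,\sigma^i,\beta^i$.
\item The terminal data are only continuous, and the generators are only
continuous in $x$, uniformly on bounded sets. For \eqref{special}, continuity
of $h^i$, and of $\gamma^i$ as a map into $L^2(\lambda)$, takes the place of
the Lipschitz conditions in $x$.
\item Uniqueness holds among all continuous functions of polynomial growth.
This strengthens the conclusion of \cite{H} even under the assumptions made
there.
\item The dependence on $\zeta$ need not have the form \eqref{special}.
Lipschitz continuity in $L^2(\lambda)$ is enough.
\end{enumerate}
To our knowledge, well-posedness of \eqref{ipde} for an arbitrary L\'evy measure
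and without monotonicity was known neither in the fully nonlinear case nor for
merely continuous data.

The proof rests on two observations. The first is that $K$ and $f^i$ should be
estimated together. If the increment $\zeta$ is lowered by a function
$\df\ge0$, the integral term loses $\|\df\|_{L^1}$, while an $L$-Lipschitz
generator gains at most $L\|\df\|_{L^2}$. Whatever the mass of $\lambda$,
\begin{equation}\label{idea}
L\|\df\|_{L^2(\lambda)}-\|\df\|_{L^1(\lambda)}\le\frac{L^2}{4}\sup_E\df .
\end{equation}
The lack of monotonicity therefore costs only a term of order zero. The second
observation is that such a term can be controlled when a subsolution lies
\emph{above} a supersolution, because their difference is then bounded from
both sides. We prove an estimate for such pairs. It replaces the comparison
principle, which is false here, and it gives both existence and uniqueness.

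Several other ingredients are borrowed. Definitions that keep the solution
itself in the singular integral are discussed in \cite{Ar,BI}, and the
convergence of that integral at contact points is familiar for monotone
equations from \cite{CS}. Our treatment of second order terms follows the
non-local Jensen--Ishii lemmas of \cite{JK,BI}. A convex change of unknown is a
classical way of gaining a quadratic gradient term, see e.g.\ \cite{Ko}.
Existence uses the half-relaxed limit method of \cite{BS}, applied to
differences of the kind used in \cite{CF}, although our scheme is not monotone.
Non-local drivers have also been handled by a contraction argument in
\cite{Pe}, for quasi-variational inequalities.

Section 2 lists the assumptions and recalls known results. Section 3 contains
the estimate for pairs and the approximating equations. In Section 4 we define
viscosity solutions and prove the main theorem. Section 5 gives examples and
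discusses the scope of the result. The Appendix shows that our definition
agrees with that of \cite{H} in the semilinear case.

\section{Framework and state of the art}

The sets $\Theta^1,\Theta^2$ are non-empty compact metric spaces and
$\Theta=\Theta^1\times\Theta^2$. We use the following notation.

\noindent(i) $\rho(e)=1\wedge|e|$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for
the norms of $L^1(\lambda)$ and $L^2(\lambda)$, and $\|\cdot\|_\infty$ for the
supremum norm on $E$. Thus $\|\rho\|_2<\infty$, and $\lambda(\rho>\delta)<\infty$
for $\delta>0$.

\noindent(ii) On $\R^m$ we use the norm $|y|=\max_i|y^i|$. Inequalities and
semicontinuity are understood componentwise. Other vectors and matrices carry
the Euclidean norm, and $\jb x=(1+|x|^2)^{1/2}$.

\noindent(iii) $\Pi^c_g$ is the class of continuous functions on
$[0,T]\times\R^k$ that are bounded by $C\jb x^q$ for some $C,q$. Its subclass
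$\cU$ is defined by the further condition
$|v(t,x)-v(t,x')|\le C(\jb x^q+\jb{x'}^q)|x-x'|$.
\medskip

We assume that there are constants $L\ge1$ and $p\ge2$ such that the following
holds for every $i$.
\medskip

\noindent{\bf(H1)} The maps $b^i$ and $\sigma^i$, with values in $\R^k$ and
$\R^{k\times d}$, are continuous on $[0,T]\times\R^k\times\Theta$. The
$\R^k$-valued map $\beta^i$ is Borel, and continuous in $(t,x,\theta)$ for each
$e$. The maps $b^i,\sigma^i$ are $L$-Lipschitz in $x$, the map $\beta^i$ is
$L\rho(e)$-Lipschitz in $x$, and
\[
|b^i|+|\sigma^i|\le L\jb x,\qquad|\beta^i|\le L\jb x\rho(e).
\]

\noindent{\bf(H2)} The function $g^i$ is continuous and $|g^i(x)|\le L\jb x^p$.
\medskip

\noindent{\bf(H3)} The function $f^i$ is continuous on
$[0,T]\times\R^k\times\Theta\times\R^m\times\R^d\times L^2(\lambda)$, and:

(i) $|f^i(t,x,\theta,0,0,0)|\le L\jb x^p$;

(ii) $|f^i(t,x,\theta,y,z,\zeta)-f^i(t,x,\theta,y',z',\zeta')|
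\le L(|y-y'|+|z-z'|+\|\zeta-\zeta'\|_2)$;

(iii) for each $R$, the difference
$f^i(t,x,\theta,y,z,\zeta)-f^i(t,x',\theta,y,z,\zeta)$ tends to $0$ as
$|x-x'|\to0$, uniformly in $t$, $\theta$ and
$|x|,|x'|,|y|,|z|,\|\zeta\|_2\le R$.
\medskip

These assumptions are in force throughout. We drop the indices $i,\theta$ when
they are clear. The assumptions are unchanged if $f^i$ is replaced by
$-f^i(t,x,\theta,-y,-z,-\zeta)$. Hence every estimate proved for given controls
at a maximum has a \emph{mirror version} at a minimum.

Let $\Ball(x)$ be the closed ball with centre $x$ and radius $L\jb x$. It
contains all the points $x+\beta$. For a locally bounded $v$ and for $\phi$ of
class $C^{1,2}$, set
\[
N[v](t,x)=\sup_{x'\in\Ball(x)}|v(t,x')|,\qquad
N_2[\phi]=N[\phi]+\jb xN[D\phi]+\jb x^2N[D^2\phi].
\]
Taylor's formula gives
\begin{equation}\label{taylor}
|\Delta\phi|\le LN_2[\phi]\,\rho,\qquad
|\Delta\phi-\beta\cdot D\phi|\le L^2N_2[\phi]\,\rho^2 .
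\end{equation}
For $q>p$ and $\iota\in(0,1]$ we shall use the weight
$W(x)=\jb x^p+\iota\jb x^q$. Since $\jb{x'}\le(1+L)\jb x$ on $\Ball(x)$, there
is a constant $C_q$, depending only on $k,L,p,q$, such that
\begin{equation}\label{weight}
N_2[W]\le C_qW .
\end{equation}

By the \emph{semilinear case} we mean that $\Theta$ is a single point, that
$b,\sigma,\beta$ do not depend on $i$, and that $|\beta|\le L\rho$. Equations
\eqref{sde} and \eqref{bsde} are then considered in the augmented filtration of
$B$ and $\mu$. The next result comes from \cite{TL} and
\cite[Theorem 2.1, Proposition 2.5]{BBP}. It is stated in the present generality
in \cite[Proposition 2.3, Remark 2.4]{HSW}, and it involves no monotonicity.

\begin{prop}\label{markov}
In the semilinear case, for each $(t,x)$, equations \eqref{sde} and
\eqref{bsde} have a unique square integrable solution
$(X^{t,x},Y^{t,x},Z^{t,x},U^{t,x})$. The function $\su(t,x)=Y^{t,x}_t$ is
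deterministic and belongs to $\Pi^c_g$. Almost surely,
$Y^{t,x}_s=\su(s,X^{t,x}_s)$ for all $s\in[t,T]$.
\end{prop}

The main theorem of \cite{H} concerns the semilinear case with generator
\eqref{special} and $\Xi^i(r)=r$. It assumes that $|\gamma^i|\le C\rho$ and that
$g^i$, $h^i$ and $\gamma^i/\rho$ belong to $\cU$, uniformly in their other
arguments. It states that $\su$ belongs to $\cU$ and is the only solution in
$\cU$, in the sense recalled in the Appendix. In \cite{HSW}, existence and
uniqueness are extended to Lipschitz $\Xi^i$, under a compatibility condition
when $\Xi^i(0)\ne0$. Our proofs do not use these two theorems.

We do use two classical facts on semiconvex functions, see \cite{J} and
\cite[Appendix]{CIL}. Alexandrov's theorem says that they have a second order
Taylor expansion at almost every point. Jensen's lemma is needed in the
following form.

\begin{lemma}\label{jensen}
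Let $F$ be continuous and semiconvex on a compact convex set $Q$, and suppose
that all its maximum points are interior. Let $\delta>0$. The set of points at
which $F-l$ attains its maximum over $Q$, for some linear form $l$ with
$|l|\le\delta$, has positive Lebesgue measure.
\end{lemma}

Indeed, for small $\delta$ this set is a compact subset of the interior of $Q$.
At each of its points $F$ is touched from above by an affine function and from
below by a paraboloid of fixed opening. So $DF$ exists and is Lipschitz on the
set, and maps it onto a ball of radius $\delta$.

\section{Estimates and properties}

We first group the two non-local terms. Let $\zeta$ be a bounded Borel function
on $E$, let $\xi\in\R^k$, and put $r=\zeta-\xi\cdot\beta^i(t,x,\theta,\cdot)$.
If $r\in L^1(\lambda)$, then $r$ and $\zeta$ belong to $L^2(\lambda)$, and we set
\[
G^i(t,x,\theta,y,\xi,\zeta)=\int_Er\,d\lambda
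+f^i\big(t,x,\theta,y,(\sigma^i)^\top\xi,\zeta\big).
\]
If exactly one of $r^+,r^-$ is integrable, we set
$G^i=\int_Er\,d\lambda\in\{-\infty,+\infty\}$. For a locally bounded Borel map
$v:[0,T]\times\R^k\to\R^m$ we write
\[
\cH^i[v](t,x,\theta,\xi,\Gamma)=b^i\cdot\xi
+\tfrac12\Tr\big(\sigma^i(\sigma^i)^\top\Gamma\big)
+G^i\big(t,x,\theta,v(t,x),\xi,\Delta^{i,\theta}v^i(t,x)\big).
\]
Let $J^+v^i(t,x)$ be the set of triples
$(\tau,\xi,\Gamma)=(\partial_t\phi,D\phi,D^2\phi)(t,x)$, where $\phi$ is
$C^{1,2}$ near $(t,x)$ and $v^i-\phi$ has a local maximum there. The set
$J^-v^i(t,x)$ is defined in the same way with minima. We shall often use the
implication
\begin{equation}\label{onesided}
v^i(t,x+h)-v^i(t,x)-\xi\cdot h\le C|h|^2\ \text{ for }|h|\le h_0
\quad\Longrightarrow\quad\Delta v^i(t,x)-\xi\cdot\beta\le C'\rho^2 .
\end{equation}
Here $C'$ depends only on $C,h_0,L$ and on bounds for $|x|$, $|\xi|$ and
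$N[v](t,x)$. To see this, note that $\rho\ge h_0/(L\jb x)$ wherever
$|\beta|>h_0$. It follows that $\cH^i[v]$ is well defined on $J^+v^i(t,x)$, with
values in $[-\infty,\infty)$, and on $J^-v^i(t,x)$, with values in
$(-\infty,\infty]$.

\begin{lemma}\label{absorb}
If $0\le\df\in L^1(\lambda)\cap L^2(\lambda)$ and $\kappa\ge0$, then
\[
L\|\df\|_2-\|\df\|_1\le\tfrac14L^2\kappa+L\|(\df-\kappa)^+\|_2 .
\]
In particular \eqref{idea} holds.
\end{lemma}

\begin{proof}
Write $\df=\df\wedge\kappa+(\df-\kappa)^+$ and observe that
$L\|\df\wedge\kappa\|_2\le L\sqrt{\kappa\|\df\|_1}\le\|\df\|_1+L^2\kappa/4$.
\end{proof}

We call $(\uu,\ou)$ a \emph{pair} if $\uu$ and $\ou$ are locally bounded maps
from $[0,T]\times\R^k$ to $\R^m$, $\uu$ is lower semicontinuous, $\ou$ is upper
semicontinuous, and $\uu\le\ou$. The \emph{gap} of the pair is $w=\ou-\uu$. We
put $\Lambda=L+L^2/4$. The next lemma is a substitute for Fatou's lemma, with an
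error proportional to the gap.

\begin{lemma}\label{fatou}
Let $(\uu,\ou)$ be a pair. Let $v_n$ be locally uniformly bounded Borel maps
such that
\begin{equation}\label{between}
\uu(s,a)\le\liminf_nv_n(s_n,a_n)\le\limsup_nv_n(s_n,a_n)\le\ou(s,a)
\quad\text{whenever }(s_n,a_n)\to(s,a).
\end{equation}
Fix $i$. Suppose that $(t_n,x_n,\theta_n,\xi_n)\to(t,x,\theta,\xi)$, that
$v^i_n(t_n,x_n)\to\ou^i(t,x)$, and that $0\le\delta_n\to0$. Write
$\beta_n=\beta^i(t_n,x_n,\theta_n,\cdot)$, $\beta=\beta^i(t,x,\theta,\cdot)$ and
\[
\zeta_n=\one_{\{\rho>\delta_n\}}\Delta^{i,\theta_n}v^i_n(t_n,x_n)
+\one_{\{\rho\le\delta_n\}}\,\xi_n\cdot\beta_n,\qquad
\zeta=\Delta^{i,\theta}\ou^i(t,x).
\]
Assume that $r_n=\zeta_n-\xi_n\cdot\beta_n$ and $r=\zeta-\xi\cdot\beta$ are
bounded above by $C\rho^2$, with $C$ independent of $n$. Then
\[
\limsup_nG^i\big(t_n,x_n,\theta_n,v_n(t_n,x_n),\xi_n,\zeta_n\big)
\le G^i\big(t,x,\theta,\ou(t,x),\xi,\zeta\big)+\Lambda N[w](t,x).
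\]
\end{lemma}

\begin{proof}
Denote the values of $G^i$ on the two sides by $G_n$ and $G$. We may assume that
$r_n\in L^1(\lambda)$, since otherwise $G_n=-\infty$. The functions $r_n,r$ are
uniformly bounded, and $\limsup_nr_n\le r$ pointwise by \eqref{between}.
Moreover $\xi_n\cdot\beta_n\to\xi\cdot\beta$ in $L^2(\lambda)$ by dominated
convergence.

Suppose first that $\int r\,d\lambda=-\infty$. Fatou's lemma gives
$\|r_n\|_1\to\infty$. Since $\int r_n\,d\lambda\le C-\|r_n\|_1$ and
$\|r_n\|_2\le C\|r_n\|_1^{1/2}$, we obtain
$G_n\le C-\|r_n\|_1+C\|r_n\|_1^{1/2}\to-\infty$.

Suppose now that $r\in L^1(\lambda)$. By dominated convergence $(r_n-r)^+\to0$
in $L^1(\lambda)$, and hence in $L^2(\lambda)$. Put $\df_n=(r-r_n)^+$, so that
$\zeta_n=\xi_n\cdot\beta_n+r+(r_n-r)^+-\df_n$. By \eqref{between} we have
$\limsup_n|v_n(t_n,x_n)-\ou(t,x)|\le|w(t,x)|$. The continuity of $f^i$ and
(H3)(ii) therefore give
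\begin{equation}\label{fatou1}
\limsup_nG_n\le G+L|w(t,x)|+\limsup_n\big(L\|\df_n\|_2-\|\df_n\|_1\big).
\end{equation}

Fix $\kappa>N[w](t,x)$. On $\{\rho\le\delta\}$ we have $r\le C\delta^2$ and
$|\beta_n|\le C\delta$. On the same set, either $r_n=0$ or
\[
-r_n\le v_n^i(t_n,x_n)-v_n^i(t_n,x_n+\beta_n)+C\delta .
\]
By \eqref{between}, it follows that
$\lim_{\delta\to0}\limsup_n\sup_{\{\rho\le\delta\}}\df_n\le w^i(t,x)<\kappa$.
So there is $\delta>0$ such that $\df_n\le\kappa$ on $\{\rho\le\delta\}$ for all
large $n$. For each fixed $e$, \eqref{between} also gives
$\limsup_n\df_n(e)\le w^i(t,x+\beta(e))<\kappa$. Bounded convergence on the set
$\{\rho>\delta\}$, which has finite measure, yields
$\|(\df_n-\kappa)^+\|_2\to0$. By Lemma \ref{absorb} the last term of
\eqref{fatou1} is at most $L^2\kappa/4$. It remains to let
$\kappa\downarrow N[w](t,x)$.
\end{proof}

\begin{defn}\label{bracket}
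Let $\vartheta\ge0$. A pair $(\uu,\ou)$ is a \emph{$\vartheta$-bracket} if
$|w(T,x)|\le\vartheta\jb x^p$ for all $x$ and if, for all $i$ and all
$(t,x)\in(0,T)\times\R^k$,
\begin{align}
\tau+\IS\cH^i[\ou](t,x,\theta,\xi,\Gamma)&\ge-\cE(t,x)
&&\text{for }(\tau,\xi,\Gamma)\in J^+\ou^i(t,x),\label{sub}\\
\tau+\IS\cH^i[\uu](t,x,\theta,\xi,\Gamma)&\le\cE(t,x)
&&\text{for }(\tau,\xi,\Gamma)\in J^-\uu^i(t,x),\label{super}
\end{align}
where $\cE=\Lambda N[w]+\vartheta\jb x^p$.
\end{defn}

We now show that the gap of a bracket satisfies a linear differential
inequality. This is the central step of the paper.

\begin{lemma}\label{local}
Let $(\uu,\ou)$ be a $\vartheta$-bracket, and let
$\varphi\in C^2((0,T)\times\R^k)$ satisfy $|w|\le\varphi$. Suppose that, for
some $i$, the equality $w^i=\varphi$ holds at exactly one point
$(\hat t,\hat x)$ of $(0,T)\times\R^k$. Then
\[
-\partial_t\varphi(\hat t,\hat x)\le C_0N_2[\varphi](\hat t,\hat x)
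+3\vartheta\jb{\hat x}^p,
\]
where $C_0$ depends only on $L$ and $\|\rho\|_2$.
\end{lemma}

\begin{proof}
Put $\hat N=N_2[\varphi](\hat t,\hat x)$. In this proof the letter $C$, without
subscript, denotes constants that depend only on $L$ and $\|\rho\|_2$.
\medskip

\noindent{\bf Step 1: Change of unknown and doubling of variables.}
Let $I\subset(0,T)$ be a compact interval with $\hat t$ in its interior. Let $O$
be the closed ball with centre $\hat x$ and radius $L\jb{\hat x}+1$. Let
$R\ge1$ be a bound for $|x|$, $|\uu|$ and $|\ou|$ on $I\times O$. For
$0<\eta\le1/(4R)$ and $\eps>0$ define
\[
\oV=\ou^i+\eta(\ou^i)^2,\qquad\uV=\uu^i-\eta(\uu^i)^2,\qquad
\Psi(t,x,x')=\varphi(t,x)+\frac{|x-x'|^2}{2\eps}.
\]
The maps $s\mapsto s\pm\eta s^2$ have derivatives in $[\frac12,\frac32]$ on
$[-R,R]$. Hence $\oV$ is upper and $\uV$ is lower semicontinuous on
$I\times O$. Let $(t_0,x_0,x_0')$ be a maximum point of
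$\Phi=\oV(t,x)-\uV(t,x')-\Psi(t,x,x')$ over $Q=I\times O\times O$.

For fixed $\eta$, the usual penalization argument \cite[Proposition 3.7]{CIL}
shows that $|x_0-x_0'|^2/\eps\to0$ as $\eps\to0$, and that the cluster points
of $(t_0,x_0)$ maximize $\oV-\uV-\varphi$ over $I\times O$. As $\eta\to0$ this
function converges uniformly to $w^i-\varphi$, which is upper semicontinuous
and has $(\hat t,\hat x)$ as its only maximum point. Let $o(1)$ denote any
quantity such that $\lim_{\eta\to0}\limsup_{\eps\to0}|o(1)|=0$. We have shown
that
\begin{equation}\label{pen}
|t_0-\hat t|+|x_0-\hat x|+|x_0'-\hat x|+|x_0-x_0'|^2/\eps=o(1).
\end{equation}
Taking $\eta$ and then $\eps$ small, we may assume that $t_0$ is interior to $I$
and that $\Ball(x_0)$ and $\Ball(x_0')$ lie in the interior of $O$.

We next use the ordering $\uu\le\ou$. Let $t\to\hat t$, and let $x_1,x_2$ tend
to the same point $a\in\Ball(\hat x)$. The upper limit of
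$\ou(t,x_1)-\uu(t,x_2)$ is at most $w(\hat t,a)$. This difference is also at
least $\uu(t,x_1)-\ou(t,x_2)$, so its lower limit is at least $-w(\hat t,a)$.
Since $|w(\hat t,a)|\le\hat N$, compactness gives
\begin{equation}\label{twosided}
\sup\big\{|\ou(t_0,x_1)-\uu(t_0,x_2)|:\ x_1\in\Ball(x_0),\
|x_1-x_2|\le(1+L)|x_0-x_0'|\big\}\le\hat N+o(1).
\end{equation}

\noindent{\bf Step 2: The inequality at the maximum point.} Set
\begin{gather*}
P'=\frac{x_0-x_0'}\eps,\qquad P=P'+D\varphi(t_0,x_0),\\
\alpha=1+2\eta\ou^i(t_0,x_0),\qquad\alpha'=1-2\eta\uu^i(t_0,x_0'),\qquad
\xi=\frac P\alpha,\qquad\xi'=\frac{P'}{\alpha'} .
\end{gather*}
Given $\theta$, let $b,\sigma,\beta$ be the coefficients at $(t_0,x_0,\theta)$,
and put
\[
z=\sigma^\top\xi,\qquad\zeta=\Delta\ou^i(t_0,x_0),\qquad
G=G^i\big(t_0,x_0,\theta,\ou(t_0,x_0),\xi,\zeta\big).
\]
Define $b',\sigma',\beta',z',\zeta',G'$ in the same way from $x_0'$, $\xi'$ and
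$\uu$. We claim that there is $\theta\in\Theta$ for which $G$ and $G'$ are
finite and
\begin{equation}\label{claim}
-\partial_t\varphi(\hat t,\hat x)+\eta\big(|z|^2+|z'|^2\big)
\le\alpha G-\alpha'G'+C\hat N+3\vartheta\jb{\hat x}^p+o(1).
\end{equation}

To prove this we keep $\eta$ and $\eps$ fixed. Let
$\tilde\Psi=\Psi+|(t,x,x')-(t_0,x_0,x_0')|^4$, which makes the maximum strict.
Introduce the convolutions
\[
\oV_n(s,a)=\max_{I\times O}\big\{\oV-n|\cdot-(s,a)|^2\big\},\qquad
\uV_n(s,a)=\min_{I\times O}\big\{\uV+n|\cdot-(s,a)|^2\big\}.
\]
The function $\Phi_n(s,a,a')=\oV_n(s,a)-\uV_n(s,a')-\tilde\Psi(s,a,a')$ is
semiconvex on $Q$, and $\max\Phi_n\ge\max\Phi$.

Consider any points $(s_n,a_n,a_n')\in Q$ with
$\liminf_n\Phi_n(s_n,a_n,a_n')\ge\max\Phi$. Let $(t_n,x_n)$ and $(t_n',x_n')$
realize $\oV_n(s_n,a_n)$ and $\uV_n(s_n,a_n')$. The quadratic penalties are
bounded, so these points are at distance $O(n^{-1/2})$ from $(s_n,a_n)$ and
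$(s_n,a_n')$. Semicontinuity and the strictness of the maximum then imply
\begin{equation}\label{conv}
(s_n,a_n,a_n')\to(t_0,x_0,x_0'),\qquad\oV(t_n,x_n)\to\oV(t_0,x_0),\qquad
\uV(t_n',x_n')\to\uV(t_0,x_0').
\end{equation}
The corresponding values of $\ou^i$ and $\uu^i$ converge as well. In particular
the maximum points of $\Phi_n$ are interior for large $n$. By Lemma
\ref{jensen}, Alexandrov's theorem and Fubini's theorem, we can choose
$(s_n,a_n,a_n')$ with two further properties. It maximizes $\Phi_n-l_n$ over
$Q$, for a linear form $l_n$ with $|l_n|\le1/n$. And $\oV_n$, $\uV_n$ have
second order expansions at $(s_n,a_n)$, $(s_n,a_n')$ respectively. Then
\eqref{conv} applies to this choice.

By the definition of $\oV_n$, whenever $(t_n+s,x_n+h)\in I\times O$,
\begin{equation}\label{shift}
\oV(t_n+s,x_n+h)-\oV(t_n,x_n)\le\oV_n(s_n+s,a_n+h)-\oV_n(s_n,a_n).
\end{equation}
The reverse inequality holds for $\uV$. Use as test functions the translated
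Taylor polynomials of $\oV_n$ and $\uV_n$, corrected by $\pm|(s,h)|^2/n$. The
first and second order conditions at the maximum of $\Phi_n-l_n$ then provide
$(\tau_n,P_n,\Gamma_n)\in J^+\oV(t_n,x_n)$ and
$(\tau_n',P_n',\Gamma_n')\in J^-\uV(t_n',x_n')$, and matrices $A_n$, such that
\begin{equation}\label{jets}
\begin{gathered}
\tau_n-\tau_n'\to\partial_t\varphi(t_0,x_0),\qquad P_n\to P,\qquad P_n'\to P',\\
\begin{pmatrix}\Gamma_n&0\\0&-\Gamma_n'\end{pmatrix}\le A_n,\qquad
A_n\to D^2_{(x,x')}\Psi(t_0,x_0,x_0').
\end{gathered}
\end{equation}
Define $\alpha_n,\alpha_n',\xi_n,\xi_n'$ at these points by the same formulas as
$\alpha,\alpha',\xi,\xi'$. They converge to the latter. The chain rule gives
\[
\frac1{\alpha_n}\big(\tau_n,P_n,\Gamma_n-2\eta\,\xi_n\xi_n^\top\big)
\in J^+\ou^i(t_n,x_n),\qquad
\frac1{\alpha_n'}\big(\tau_n',P_n',\Gamma_n'+2\eta\,\xi_n'\xi_n'^\top\big)
\in J^-\uu^i(t_n',x_n').
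\]

Choose $\theta^1_n$ so that \eqref{super} holds up to $1/n$ for every
$\theta^2$. Then choose $\theta^2_n$ so that \eqref{sub} holds up to $1/n$ at
$\theta_n=(\theta^1_n,\theta^2_n)$. Along a subsequence, $\theta_n\to\theta$.
Multiply the two inequalities by $\alpha_n'$ and $\alpha_n$ respectively, and
subtract. With the evident notation, we get
\begin{equation}\label{atn}
\begin{aligned}
\tau_n'-\tau_n+\eta\big(|z_n|^2+|z_n'|^2\big)\le{}&
b_n\cdot P_n-b_n'\cdot P_n'
+\tfrac12\Tr\big(\sigma_n\sigma_n^\top\Gamma_n-\sigma_n'\sigma_n'^\top\Gamma_n'\big)\\
&+\alpha_nG_n-\alpha_n'G_n'+\tfrac32\big(\cE(t_n,x_n)+\cE(t_n',x_n')\big)+\tfrac3n .
\end{aligned}
\end{equation}
By \eqref{jets}, the upper limit of the first line on the right is at most
\[
(b-b')\cdot P'+\frac{|\sigma-\sigma'|^2}{2\eps}+\cL^{i,\theta}\varphi(t_0,x_0).
\]
This is at most $C\hat N+o(1)$, by (H1) and \eqref{pen}.

To treat $G_n$, take $s=0$ in \eqref{shift} and use the maximality of
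$\Phi_n-l_n$ in the variable $a$. We obtain
$\oV(t_n,x_n+h)-\oV(t_n,x_n)-P_n\cdot h\le C_\eps|h|^2$ for $|h|\le h_0$, with
$C_\eps$ and $h_0>0$ independent of $n$. By convexity, the increment of $\oV$
is at least $\alpha_n$ times that of $\ou^i$. So the hypothesis of
\eqref{onesided} holds for $\ou^i$ at $(t_n,x_n)$ with slope $\xi_n$, uniformly
in $n$. It holds at $(t_0,x_0)$ with slope $\xi$ by the maximality of $\Phi$.
Lemma \ref{fatou} thus applies with $v_n=\ou$ and $\delta_n=0$, and its mirror
version applies to $\uu$. We obtain
\[
\limsup_nG_n\le G+\Lambda N[w](t_0,x_0),\qquad
\liminf_nG_n'\ge G'-\Lambda N[w](t_0,x_0'),
\]
with $G<+\infty$ and $G'>-\infty$. The left side of \eqref{atn} has a finite
limit, so $G$ and $G'$ are finite. Since $N[w]\le N[\varphi]$ and $N[\varphi]$
is continuous, letting $n\to\infty$ in \eqref{atn} proves \eqref{claim}.
\medskip

\noindent{\bf Step 3: The non-local terms.}
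Let $\Delta\Psi=\Psi(t_0,x_0+\beta,x_0'+\beta')-\Psi(t_0,x_0,x_0')$, that is,
\[
\Delta\Psi=\Delta\varphi(t_0,x_0)+P'\cdot(\beta-\beta')+\frac{|\beta-\beta'|^2}{2\eps}.
\]
By \eqref{taylor}, (H1) and \eqref{pen},
\begin{equation}\label{dpsi}
|\Delta\Psi|\le(C\hat N+o(1))\rho,\qquad
|\Delta\Psi-P\cdot\beta+P'\cdot\beta'|\le(C\hat N+o(1))\rho^2 .
\end{equation}
The increments of $\oV$ at $(t_0,x_0)$ and of $\uV$ at $(t_0,x_0')$ are
$\Delta\oV=\alpha\zeta+\eta\zeta^2$ and $\Delta\uV=\alpha'\zeta'-\eta\zeta'^2$.
Define
\[
\df=\Delta\Psi-\Delta\oV+\Delta\uV .
\]
The maximality of $\Phi$ gives $\df\ge0$. On $I\times O$, the functions $\oV$
and $\uV$ differ from $\ou^i$ and $\uu^i$ by at most $\eta R^2$. Applying
\eqref{twosided} at $(x_0,x_0')$ and at $(x_0+\beta,x_0'+\beta')$, we find
\begin{equation}\label{dsup}
\|\df\|_\infty\le C\hat N+o(1).
\end{equation}
We also have the pointwise identity
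\[
\alpha(\zeta-\xi\cdot\beta)-\alpha'(\zeta'-\xi'\cdot\beta')
=(\Delta\Psi-P\cdot\beta+P'\cdot\beta')-\df-\eta(\zeta^2+\zeta'^2).
\]
Its left side is integrable, because $G$ and $G'$ are finite. Hence
$\df\in L^1(\lambda)$. Let $f$ and $f'$ be the values of $f^i$ that occur in $G$
and $G'$. Integrating the identity gives
\begin{equation}\label{GG}
\alpha G-\alpha'G'\le\alpha f-\alpha'f'-\|\df\|_1
-\eta\big(\|\zeta\|_2^2+\|\zeta'\|_2^2\big)+C\hat N+o(1).
\end{equation}

\noindent{\bf Step 4: Conclusion.}
Put $S=|z|+|z'|+\|\zeta\|_2+\|\zeta'\|_2$. We have
\[
\alpha z-\alpha'z'=\sigma^\top D\varphi(t_0,x_0)+(\sigma-\sigma')^\top P',\qquad
\Delta\oV-\Delta\uV=\Delta\Psi-\df .
\]
Moreover $|\alpha-1|$ and $|\alpha'-1|$ are at most $2\eta R$, while
$|\Delta\oV-\zeta|\le2\eta R|\zeta|$ and $|\Delta\uV-\zeta'|\le2\eta R|\zeta'|$.
With \eqref{dpsi}, this yields
\[
|z-z'|+\|\zeta-\zeta'\|_2\le\|\df\|_2+2\eta RS+C\hat N+o(1).
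\]
Let $\varpi=f-f^i(t_0,x_0',\theta,\ou(t_0,x_0),z,\zeta)$. By (H3)(i) and (ii),
the numbers $|f|$, $|f'|$ and $|\varpi|$ are at most $C_R(1+S)$, where $C_R$
denotes constants independent of $\eta$ and $\eps$. Using (H3)(ii) again, and
\eqref{twosided} for the variable $y$, we get
\[
\alpha f-\alpha'f'\le\varpi+L\|\df\|_2+C_R\,\eta(1+S)+C\hat N+o(1).
\]
We insert this in \eqref{GG} and \eqref{claim}, and bound
$L\|\df\|_2-\|\df\|_1$ by means of \eqref{idea} and \eqref{dsup}. The result is
\[
-\partial_t\varphi(\hat t,\hat x)+\frac\eta4S^2
\le\varpi+C_R\,\eta(1+S)+C_0\hat N+3\vartheta\jb{\hat x}^p+o(1).
\]
Fix a small $\eta$. Since $|\varpi|\le C_R(1+S)$, this inequality shows that $S$
stays bounded as $\eps\to0$. Therefore $\varpi\to0$ by (H3)(iii). Finally,
$C_R\,\eta(1+S)-\eta S^2/4\le\eta(C_R+C_R^2)$. Letting $\eps\to0$ and then
$\eta\to0$ completes the proof.
\end{proof}

\begin{prop}\label{gap}
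Let $q>p$, and let $(\uu,\ou)$ be a $\vartheta$-bracket such that
$\sup_t|w(t,x)|/\jb x^q\to0$ as $|x|\to\infty$. Then
\[
|w(t,x)|\le e^{cT}\vartheta\jb x^p\quad\text{on }(0,T]\times\R^k,
\]
where $c$ depends only on $k,L,p,q$ and $\|\rho\|_2$.
\end{prop}

\begin{proof}
Let $W$ be as in \eqref{weight} and let $\chi(t)=e^{c(T-t)}(1+\iota/t)$, so that
$-\chi'\ge c\chi$. Let $M$ be the supremum of $|w|/(\chi W)$ over
$(0,T]\times\R^k$, and suppose that $M>\vartheta$. The quotient is upper
semicontinuous and is at most $\vartheta$ at $t=T$. It tends to $0$ uniformly as
$t\to0$ or $|x|\to\infty$. So $M$ is attained by some component $w^i$ at a point
$(\hat t,\hat x)$ with $0<\hat t<T$.

Put $\hat\varphi=M\chi(\hat t)W(\hat x)$, which exceeds
$\vartheta\jb{\hat x}^p$, and
\[
\varphi(t,x)=M\chi(t)W(x)
+\hat\varphi\,\big(|t-\hat t|^2+|x-\hat x|^2/\jb{\hat x}^2\big).
\]
At $(\hat t,\hat x)$ we have $-\partial_t\varphi\ge c\hat\varphi$ and
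$N_2[\varphi]\le C_q'\hat\varphi$, where $C_q'$ depends only on $k,L,p,q$. Lemma
\ref{local} gives $c\le C_0C_q'+3$. Choosing $c=C_0C_q'+4$, we reach a
contradiction. Hence $M\le\vartheta$, and we let $\iota\to0$.
\end{proof}

Our last preparation is the construction of a $0$-bracket. Perron's method is
not available, so we approximate \eqref{ipde} by ordinary differential equations
in a Banach space. Let $E_n=\{\rho>1/n\}$ and
$\tilde b_n=b-\int_{E_n}\beta\,d\lambda$. Then
$|\tilde b_n|\le L\jb x(1+n\|\rho\|_2^2)$. Let $\sigma_1,\dots,\sigma_d$ be the
columns of $\sigma$. Omitting $i$, $\theta$ and $t$, define for scalar $\phi$
\begin{align*}
\cA_n\phi(x)&=n^3\big(\phi(x+n^{-3}\tilde b_n)-\phi(x)\big)
+\frac{n^2}2\sum_{j=1}^d\big(\phi(x+\sigma_j/n)+\phi(x-\sigma_j/n)-2\phi(x)\big),\\
\cZ_n\phi(x)&=\frac n2\big(\phi(x+\sigma_j/n)-\phi(x-\sigma_j/n)\big)_{j=1,\dots,d}\,,
\end{align*}
and for $\R^m$-valued $v$
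\[
\cH_n^i[v](t,x,\theta)=\cA_nv^i+\int_{E_n}\Delta v^i\,d\lambda
+f^i\big(t,x,\theta,v,\cZ_nv^i,\one_{E_n}\Delta v^i\big).
\]
We only consider $n\ge L+\|\rho\|_2^2$. All the points involved then lie in
$\Ball(x)$.

If $v$ is continuous, so is $\cH^i_n[v]$. Moreover
$|\cH^i_n[0]|\le L\jb x^p$ and
$|\cH^i_n[v]-\cH^i_n[\tilde v]|\le C_nN[v-\tilde v]$. We apply Picard iteration
in the space of continuous maps $v$ for which $|v|/\jb x^p$ is bounded. It gives
a unique solution $u_n$ in that space of
\begin{equation}\label{scheme}
u^i_n(t,x)=g^i(x)+\int_t^T\IS\cH^i_n[u_n](s,x,\theta)\,ds,\qquad i=1,\dots,m.
\end{equation}
This solution is of class $C^1$ in $t$.

\begin{prop}\label{limits}
We have $|u_n|\le C\jb x^p$ with $C$ independent of $n$. The componentwise
half-relaxed limits
\[
\uu(t,x)=\liminf_{n\to\infty,\ (s,a)\to(t,x)}u_n(s,a),\qquad
\ou(t,x)=\limsup_{n\to\infty,\ (s,a)\to(t,x)}u_n(s,a)
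\]
form a $0$-bracket, and $\uu(T,\cdot)=\ou(T,\cdot)=g$.
\end{prop}

\begin{proof}
{\bf Step 1: The scheme at a contact point.}
Let $\phi$ be of class $C^{1,2}$. Taylor's formula and the bound
$n^{-3}|\tilde b_n|^2\le C\jb x^2/n$ give
\begin{equation}\label{consistent}
\cA_n\phi+\int_{E_n}\beta\cdot D\phi\,d\lambda\to\cL\phi,\qquad
\cZ_n\phi\to\sigma^\top D\phi,
\end{equation}
locally uniformly in $(t,x,\theta)$. They also show that the left sides are
bounded in norm by $CN_2[\phi]$.

Suppose that $(v^i-\phi)(t,\cdot)$ does not exceed its value at $x$ at any of
the points used by $\cA_n$. Let $\Sigma\ge0$ be the sum of the increments of
$\phi-v^i$ from $x$ to the $2d$ points $x\pm\sigma_j/n$. Then
$\cA_nv^i\le\cA_n\phi-n^2\Sigma/2$ and $|\cZ_nv^i-\cZ_n\phi|\le n\Sigma/2$.
Since $n\ge L$, we have at $(t,x)$
\begin{equation}\label{contact}
\cH^i_n[v]\le\cA_n\phi+\int_{E_n}\Delta v^i\,d\lambda
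+f^i\big(t,x,\theta,v,\cZ_n\phi,\one_{E_n}\Delta v^i\big).
\end{equation}
Suppose further that $x$ maximizes $(v^i-\phi)(t,\cdot)$ over $\Ball(x)$. Then
$\df=\one_{E_n}(\Delta\phi-\Delta v^i)$ satisfies
$0\le\df\le2N[\phi]+2N[v]$. In \eqref{contact}, replace $\one_{E_n}\Delta v^i$
by $\one_{E_n}\Delta\phi-\df$, and use \eqref{taylor} and \eqref{idea}. We
obtain, for every $\theta$,
\begin{equation}\label{rough}
\cH^i_n[v]\le C_1\big(\jb x^p+N[v]+N_2[\phi]\big),
\end{equation}
where $C_1$ depends only on $L$ and $\|\rho\|_2$.
\medskip

\noindent{\bf Step 2: The uniform bound.}
Take $q=p+1$ in \eqref{weight} and $c>C_1(1+2C_q)$. Let $M$ be the supremum of
$|u_n|/(e^{c(T-t)}W)$, and suppose that $M>L$. Then $M$ is attained at a point
$(t,x)$ with $t<T$. Put $\phi=Me^{c(T-t)}W$. At that point $u^i_n=\pm\phi$ for
some $i$. If the sign is $+$, then \eqref{scheme} and \eqref{rough} give
\[
c\phi=-\partial_t\phi\le-\partial_tu^i_n\le C_1(1+2C_q)\phi,
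\]
which is impossible. The mirror version of \eqref{rough} excludes the other
sign. Thus $M\le L$, and letting $\iota\to0$ gives $|u_n|\le Le^{cT}\jb x^p$. In
particular $(\uu,\ou)$ is a pair, and \eqref{between} holds for every
subsequence of $(u_n)$.
\medskip

\noindent{\bf Step 3: The terminal condition.}
Fix $i$, $x_0$ and $\kappa>0$. Let $O$ be a closed ball that contains $\Ball(x)$
whenever $|x-x_0|\le1$. Put $\phi(x)=g^i(x_0)+\kappa+M|x-x_0|^2$. For large $M$
we have $\phi\ge g^i$ on $O$. By Step 2 we may also assume that
$\phi(x)\ge u^i_n(t,x)$ for all $n$, all $t$ and all $x\in O$ with
$|x-x_0|\ge1$.

Let $M'>0$, and suppose that $u^i_n-\phi-M'(T-t)$ has a positive maximum over
$[0,T]\times O$. It is attained at a point with $t<T$ and $|x-x_0|<1$. At that
point \eqref{rough} gives
\[
M'\le-\partial_tu^i_n\le C_1\big(\jb x^p+N[u_n]+N_2[\phi]\big).
\]
The right side is bounded independently of $n$ and $M'$. So for large $M'$ we
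have $u^i_n\le\phi+M'(T-t)$ on $[0,T]\times O$, for all $n$. Hence
$\ou^i(T,x_0)\le g^i(x_0)+\kappa$. In the same way
$\uu^i(T,x_0)\ge g^i(x_0)-\kappa$, and $\kappa$ is arbitrary.
\medskip

\noindent{\bf Step 4: The inequalities \eqref{sub} and \eqref{super}.}
Let $(\tau,\xi,\Gamma)\in J^+\ou^i(t,x)$, with test function $\phi$. We may
assume that the local maximum is strict. Along a subsequence, $u^i_n-\phi$
attains its maximum over a fixed compact neighbourhood of $(t,x)$ at points
$(t_n,x_n)\to(t,x)$, and $u_n^i(t_n,x_n)\to\ou^i(t,x)$. For large $n$ we have
$\partial_tu^i_n=\partial_t\phi$ at these points.

Fix $\theta^1$. By \eqref{scheme} and compactness there is
$\theta_n=(\theta^1,\theta^2_n)$ such that
\[
\partial_t\phi(t_n,x_n)+\cH^i_n[u_n](t_n,x_n,\theta_n)\ge0,
\]
and we may assume that $\theta_n\to\theta$. Let $\xi_n=D\phi(t_n,x_n)$. Define
$\zeta_n$ as in Lemma \ref{fatou}, with $v_n=u_n$ and $\delta_n=1/n$. Then
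$\|\zeta_n-\one_{E_n}\Delta u^i_n\|_2\to0$. By \eqref{contact} and
\eqref{consistent},
\[
0\le\tau+\cL^{i,\theta}\phi(t,x)
+\limsup_nG^i\big(t_n,x_n,\theta_n,u_n(t_n,x_n),\xi_n,\zeta_n\big).
\]
The upper bounds required in Lemma \ref{fatou} follow from \eqref{onesided}.
That lemma gives $\tau+\cH^i[\ou](t,x,\theta,\xi,\Gamma)\ge-\Lambda N[w](t,x)$.
Since $\theta^1$ was arbitrary, \eqref{sub} holds with $\vartheta=0$.

For \eqref{super} we use minimum points $(t_n,x_n)$. We choose $\theta^1_n$
attaining the infimum in \eqref{scheme} at these points, and extract a limit
$\theta^1$. For every fixed $\theta^2$ we then have
$\partial_t\phi+\cH^i_n[u_n]\le0$ at $(t_n,x_n,(\theta^1_n,\theta^2))$. The
mirror versions of \eqref{contact} and Lemma \ref{fatou} give
$\tau+\cH^i[\uu](t,x,(\theta^1,\theta^2),\xi,\Gamma)\le\Lambda N[w](t,x)$, as
required.
\end{proof}

\section{The main result}

In the following definition the test function supplies only the derivatives.
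The function $u$ itself is kept in both non-local terms.

\begin{defn}\label{visc}
A continuous map $u:[0,T]\times\R^k\to\R^m$ is a \emph{viscosity solution} of
\eqref{ipde} if $u(T,\cdot)=g$ and if, for all $i$ and all
$(t,x)\in(0,T)\times\R^k$,
\begin{align*}
-\tau-\IS\cH^i[u](t,x,\theta,\xi,\Gamma)&\le0
&&\text{for }(\tau,\xi,\Gamma)\in J^+u^i(t,x),\\
-\tau-\IS\cH^i[u](t,x,\theta,\xi,\Gamma)&\ge0
&&\text{for }(\tau,\xi,\Gamma)\in J^-u^i(t,x).
\end{align*}
\end{defn}

A map of class $C^{1,2}$ is a viscosity solution if and only if it is a
classical one. In the semilinear case the inequalities force $G^i$ to be finite.
Thus $\Delta u^i(t,x)\in L^2(\lambda)$ at every point where $u^i$ is touched by
a test function, although $u$ is only continuous. The Appendix shows that, for
$u\in\cU$, the definition is then equivalent to that of \cite{H}.

\begin{thm}\label{main}
Assume (H1)--(H3), and let $\lambda$ be any L\'evy measure.
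\begin{enumerate}
\item[(i)] System \eqref{ipde} has exactly one viscosity solution $u$ in
$\Pi^c_g$. It satisfies $|u|\le C\jb x^p$, and it is the locally uniform limit
of the solutions of \eqref{scheme}.
\item[(ii)] Let $\tilde u$ be the solution for other data $\tilde g,\tilde f$
satisfying (H2) and (H3). If $|g-\tilde g|\le\vartheta\jb x^p$ and
$|f-\tilde f|\le\vartheta\jb x^p$ everywhere, then
$|u-\tilde u|\le C\vartheta\jb x^p$.
\item[(iii)] In the semilinear case $u(t,x)=Y^{t,x}_t$, and
\begin{equation}\label{jump}
U^{t,x}_s(e)=u\big(s,X^{t,x}_{s-}+\beta(s,X^{t,x}_{s-},e)\big)-u(s,X^{t,x}_{s-}),
\quad ds\otimes d\mathbb P\otimes d\lambda\text{-a.e. on }[t,T]\times\Omega\times E.
\end{equation}
\end{enumerate}
The constants $C$ depend only on $k,L,p,T$ and $\|\rho\|_2$.
\end{thm}

\begin{proof}
\underline{Step 1}: Existence.

Extend the coefficients to $t\in[-1,0]$ by their values at $t=0$, and apply
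Section 3 on the interval $[-1,T]$. This does not change $u_n$ on $[0,T]$. By
Proposition \ref{limits}, the half-relaxed limits of $(u_n)$ form a $0$-bracket
bounded by $C\jb x^p$. By Proposition \ref{gap} they coincide on
$(-1,T]\times\R^k$. Their common value $u$ is therefore continuous, and
$u_n\to u$ locally uniformly on $[0,T]\times\R^k$. We have $u(T,\cdot)=g$. Since
the gap vanishes, \eqref{sub} and \eqref{super} are the inequalities of
Definition \ref{visc}.
\medskip

\noindent\underline{Step 2}: Uniqueness and stability.

Let $u,\tilde u\in\Pi^c_g$ be any viscosity solutions for data as in (ii). Put
$\ou=u\vee\tilde u$ and $\uu=u\wedge\tilde u$, componentwise. The gap of this
pair satisfies $|w|=|u-\tilde u|$.

Let $(\tau,\xi,\Gamma)\in J^+\ou^i(t,x)$, and choose $v\in\{u,\tilde u\}$ with
$v^i(t,x)=\ou^i(t,x)$. Since $v^i\le\ou^i$, the triple also belongs to
$J^+v^i(t,x)$. With $\cH^i$ built from $f$, we therefore have
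\[
\tau+\IS\cH^i[v](t,x,\theta,\xi,\Gamma)\ge-\vartheta\jb x^p .
\]
Lemma \ref{fatou}, applied to constant sequences with $v_n=v$ and $\delta_n=0$,
gives $\cH^i[v]\le\cH^i[\ou]+\Lambda N[w]$ for every $\theta$. This proves
\eqref{sub}, and \eqref{super} follows in the same way. So $(\uu,\ou)$ is a
$\vartheta$-bracket.

If the data coincide, Proposition \ref{gap} with $\vartheta=0$ and $q$ large
gives $u=\tilde u$ for $t>0$, hence everywhere by continuity. This completes the
proof of (i). For different data, both solutions are now known to be
$O(\jb x^p)$, and Proposition \ref{gap} with $q=p+1$ gives (ii).
\medskip

\noindent\underline{Step 3}: The jump component of the BSDE.

From now on we are in the semilinear case. Let $\su$ be the function of
Proposition \ref{markov}, and omit the superscripts $t,x$. Almost surely, at
every atom $(s,e)$ of $\mu$ in $(t,T]\times E$, the process $X$ jumps by
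$\beta(s,X_{s-},e)$ and $Y$ jumps by $U_s(e)$. Since $\su$ is continuous, we
also have $Y_s-Y_{s-}=\su(s,X_s)-\su(s,X_{s-})$. Hence
\[
\E\int_t^T\!\!\int_E\big|U_s(e)-\Delta\su(s,X_{s-})(e)\big|^2\,\mu(ds,de)=0.
\]
The integrand is non-negative and predictable, so $\mu$ may be replaced by
$ds\,\lambda(de)$. This proves \eqref{jump} with $\su$ in place of $u$.
Identification of $U$ through the jumps of $Y$ is a known device, see
\cite{HM,BR}.
\medskip

\noindent\underline{Step 4}: The function $\su$ is a viscosity solution.

By (i), this will complete the proof. We prove the inequality for $J^+$. The
one for $J^-$ follows by changing signs.

Let $\su^i-\phi$ have a local maximum, equal to $0$, at
$(t,x)\in(0,T)\times\R^k$. After modifying $\phi$ away from $(t,x)$ by means of
a cut-off function, we may assume that $\phi\in C^{1,2}([0,T]\times\R^k)$ and
that $\psi=\phi-\su^i\ge0$ everywhere. Put $\df=\Delta\psi(t,x)$, which is
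bounded and non-negative. For $\zeta\in L^2(\lambda)$ let
\[
F(s,a,\zeta)=(\partial_t+\cL+K)\phi(s,a)
+f^i\big(s,a,\su(s,a),\sigma^\top D\phi(s,a),\Delta\phi(s,a)-\zeta\big).
\]
This function is continuous, and it is $L$-Lipschitz in $\zeta$. The inequality
to be proved reads
\begin{equation}\label{goal}
\df\in L^1(\lambda)\quad\text{and}\quad\|\df\|_1\le F(t,x,\df).
\end{equation}

The process $\Upsilon_s=\psi(s,X_s)=\phi(s,X_s)-Y^i_s$ is non-negative and
vanishes at time $t$. By It\^o's formula and Step 3, its Brownian and jump
integrands are
\[
\hat Z_s=\sigma^\top D\phi(s,X_s)-Z^i_s,\qquad\hat U_s=\Delta\psi(s,X_{s-}),
\]
and its drift is at most $F(s,X_s,\hat U_s)+L|\hat Z_s|$. Let $T_n$ be the first
time at which $|X_s-x|\ge1/n$, capped at $(t+1/n)\wedge T$. Then $T_n>t$ almost
surely.

We apply It\^o's formula to $(1-e^{-n\Upsilon})/n$ on $[t,T_n]$. This function
of $\Upsilon$ is $1$-Lipschitz on $[0,\infty)$, and
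$\Upsilon_{s-}+\hat U_s\ge0$. The stochastic integrals are therefore square
integrable martingales, and we get
\[
0\le\E\int_t^{T_n}e^{-n\Upsilon_s}\Big(F(s,X_s,\hat U_s)+L|\hat Z_s|
-\frac n2|\hat Z_s|^2-\int_Ej_n(\hat U_s)\,d\lambda\Big)ds,
\]
where
\begin{equation}\label{jn}
j_n(r)=r-\frac{1-e^{-nr}}n\ge\frac{r^2}{2/n+|r|},\qquad r\in\R .
\end{equation}
The lower bound follows from $e^{-s}\ge(2-s)/(2+s)$ for $s\ge0$ and from
$e^{-s}\ge1-s+s^2/2$ for $s\le0$.

The expression in large parentheses is thus non-negative for a set of
$(s,\omega)$ of positive measure with $t<s<T_n$. Almost everywhere on this set,
$X_s=X_{s-}$ and $\hat U_s\in L^2(\lambda)$. Also
$L|\hat Z|-n|\hat Z|^2/2\le L^2/(2n)$. So there are points
$(t_n,x_n)\to(t,x)$ such that $\zeta_n=\Delta\psi(t_n,x_n)$ belongs to
$L^2(\lambda)$ and
\begin{equation}\label{points}
\int_Ej_n(\zeta_n)\,d\lambda\le F(t_n,x_n,\zeta_n)+\frac{L^2}{2n}.
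\end{equation}

Fix $\kappa>0$. By the continuity of $\psi$, for all small $\delta$ and all
large $n$ we have $2/n+|\zeta_n|\le\kappa$ on $\{\rho\le\delta\}$. Then
\eqref{jn} gives
\[
L\|\zeta_n\one_{\{\rho\le\delta\}}\|_2-\int_{\{\rho\le\delta\}}j_n(\zeta_n)\,d\lambda
\le\sup_{s\ge0}\Big(Ls-\frac{s^2}\kappa\Big)=\frac{L^2\kappa}4 .
\]
On $\{\rho>\delta\}$ we have $\zeta_n\to\df$ boundedly, hence in $L^2(\lambda)$.
By \eqref{jn}, we also have $\liminf_nj_n(\zeta_n)\ge\df$ there. Put
$\df_\delta=\df\,\one_{\{\rho>\delta\}}$. From \eqref{points} and Fatou's lemma
we obtain, for all small $\delta$,
\[
\|\df_\delta\|_1\le F(t,x,\df_\delta)+L^2\kappa/4 .
\]
Since $\df$ is bounded, the right side is at most
$C(1+\|\df_\delta\|_1^{1/2})$, with $C$ independent of $\delta$. Hence
$\df\in L^1(\lambda)\cap L^2(\lambda)$. Letting $\delta\to0$ and then
$\kappa\to0$ proves \eqref{goal}.
\end{proof}

\section{Extensions and examples}

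A) The generators of \cite{H} and \cite{HSW} satisfy (H3). More generally,
consider \eqref{special}, with $h^i$ and $\gamma^i$ allowed to depend on
$\theta$. Assume the following.
\begin{itemize}
\item The function $h^i$ is continuous and uniformly Lipschitz in its last three
arguments, and $h^i(t,x,\theta,0,0,0)$ has polynomial growth in $x$, uniformly
in $(t,\theta)$.
\item The map $(t,x,\theta)\mapsto\gamma^i(t,x,\theta,\cdot)\in L^2(\lambda)$ is
bounded and continuous.
\item The function $\Xi^i$ is Lipschitz. As in \cite{HSW}, the integral
$\int_E\gamma^i\,\Xi^i(0)\,d\lambda$ converges absolutely and defines a
continuous function of polynomial growth.
\end{itemize}
The map $\zeta\mapsto\Xi^i(\zeta)-\Xi^i(0)$ is Lipschitz on $L^2(\lambda)$ and
vanishes at $0$. Condition (H3) then follows from the Cauchy--Schwarz inequality
and from uniform continuity on compact sets. The conditions on $\gamma^i$ in
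\cite{H,HSW} imply the second item, by dominated convergence. Note that
$\gamma^i$ may now be unbounded in $e$, with either sign, even near $e=0$.

The generator $h^i(t,x,y,z,\|\zeta\|_2)$ of \cite[Section 5]{H} also satisfies
(H3). So does the one obtained by replacing $\|\zeta\|_2$ with any Lipschitz
functional on $L^2(\lambda)$, such as the distance to a given non-empty set.
\medskip

\noindent B) Under (H1)--(H3) the solution need not depend monotonically on $g$.
The following example is a variant of one in \cite{BBP}. Take $k=m=\ell=1$,
let $\lambda$ be the unit mass at $e=1$, and take $b=1$, $\sigma=0$,
$\beta=\rho$ and $f=-2\zeta(1)$. The equation becomes
$\partial_tu(t,x)=u(t,x+1)-u(t,x)$. For $g=0$ the solution is $0$. For
$g(x)=x^2$ it is $(x-T+t)^2-(T-t)$, which takes negative values. So there is no
comparison principle, even though the two-sided estimate of Theorem
\ref{main}(ii) holds.
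\medskip

\noindent C) As in \cite{BBP,H,HSW}, the generator $f^i$ depends on all the
components of $u$, but on the gradient and increments of $u^i$ only. We do not
treat obstacles, or the non-Lipschitz forward coefficients of \cite{S}. In the
fully nonlinear case we do not claim that $u$ is the value of a game, since the
usual dynamic programming argument relies on comparison.

\appendix
\section{Appendix: Hamad\`ene's definition of a viscosity solution}

We work in the semilinear case. Let $u\in\Pi^c_g$ satisfy $u(T,\cdot)=g$, and
consider the following property.
\medskip

\noindent{\bf(V)} Whenever $\phi\in C^{1,2}([0,T]\times\R^k)$ and $u^i-\phi$ has
a global maximum (resp.\ minimum) equal to $0$ at $(t,x)\in(0,T)\times\R^k$, one
has $\Delta u^i(t,x)\in L^2(\lambda)$ and, at $(t,x)$,
\[
-(\partial_t+\cL+K)\phi-f^i\big(t,x,u,\sigma^\top D\phi,\Delta u^i\big)\le0
\qquad(\text{resp.}\ \ge0).
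\]
If $u\in\cU$, the condition $\Delta u^i(t,x)\in L^2(\lambda)$ holds
automatically. For the generators of \cite{H}, property (V) is then exactly the
definition used in that paper.

\begin{prop}
The map $u$ satisfies (V) if and only if it is a viscosity solution in the sense
of Definition \ref{visc}.
\end{prop}

\begin{proof}
We treat maxima, the case of minima being symmetric. Suppose that $u$ satisfies
Definition \ref{visc}, and let $\phi$ be as in (V). Then $G^i$ is finite at
$(t,x)$, so $\Delta u^i(t,x)\in L^2(\lambda)$. Since $\Delta u^i\le\Delta\phi$
at $(t,x)$, we have $\int_E(\Delta u^i-\beta\cdot D\phi)\,d\lambda\le K\phi$
there. This gives (V).

Conversely, assume (V) and take an element of $J^+u^i(t,x)$. Using a cut-off
function, we can realize it by a test function $\phi$ with $\phi\ge u^i$
everywhere and $\phi(t,x)=u^i(t,x)$. Choose smooth functions $v_n$ with
$u^i\le v_n\le u^i+n^{-2}$. Choose smooth $\chi_n:\R^k\to[0,1]$ equal to $1$
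within distance $1/n$ of $x$ and to $0$ beyond distance $2/n$. Put
$\phi_n=\chi_n\phi+(1-\chi_n)v_n$.

Then $\phi_n=\phi$ near $(t,x)$, $u^i\le\phi_n\le\phi+|\cdot-x|^2$, and
$\phi_n(t,\cdot)\to u^i(t,\cdot)$ pointwise. Fatou's lemma gives
\[
\limsup_nK\phi_n(t,x)\le\int_E\big(\Delta u^i-\beta\cdot D\phi\big)(t,x)\,d\lambda .
\]
We apply (V) to $\phi_n$. Only the term $K\phi_n$ depends on $n$, and letting
$n\to\infty$ gives the inequality of Definition \ref{visc}.
\end{proof}

Consequently, in the semilinear case, $(t,x)\mapsto Y^{t,x}_t$ is the only
element of $\Pi^c_g$ that has terminal value $g$ and satisfies (V).

\end{document}
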